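\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Possible Limit Functions for a Single Polynomial Map of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational map of one variable has very few limit functions on a Fatou component. By contrast, Comerford and Staniszewski found a sequence of polynomials which has every Schlicht function as a limit function. We show that in two variables a single map can do much more. We construct a polynomial endomorphism of $\C^2$, extending holomorphically to $\PP^2$, with a wandering Fatou component on which every holomorphic function of any linear coordinate, subject only to a bound, is a limit function. We then determine which sets of limit functions with values in a fixed disc can occur on this component when the iterates are injective on it. They are exactly the closed sets of limits of coordinate functions of automorphisms of $\C^2$, and all of them occur in a single one-parameter family. The proof uses a cycle of four saddle points whose return maps are selected by the digits of one eigenvalue, together with Siegel's theorem and Anders\'en--Lempert theory.
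\end{abstract}

\maketitle

\section{Introduction}

This paper studies the limits of subsequences of iterates on a Fatou component. For a rational map of the sphere, Sullivan's theorem and the classification of periodic components leave very little room: a limit function is either constant, or an iterate followed by a rotation of a Siegel disc or Herman ring.

Comerford and Staniszewski \cite{CS} showed that the answer is quite different if the map may change at each step. They built a bounded sequence of quadratic polynomials with a Fatou component on which every member of the Schlicht class $\mathcal S$ is a limit function. Their construction chooses infinitely many polynomials, and it is natural to ask whether such behaviour needs this freedom. We show that in two variables it does not. Ordinary iteration of one polynomial map produces all of their limit functions and many more, and we identify exactly which.

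\subsection{Iteration in Two Variables}

A polynomial map $F:\C^2\to\C^2$ of degree at least $2$ is \emph{regular} if it extends to a holomorphic endomorphism of $\PP^2$. Its \emph{Fatou components} are the components of the set on which the iterates $F^n$ are locally normal. A component is \emph{wandering} if its forward images are all distinct. A \emph{limit map} on a component is a locally uniform limit of $F^{n_k}$ with $n_k\to\infty$, and the image of a limit map is a \emph{limit set}.

The points with bounded orbit form a compact set $\mathcal K$, and all other orbits tend to infinity. The Fatou components with bounded orbits are the components of the interior of $\mathcal K$. As $F$ is proper and open, it maps each of them onto another. On a wandering component every limit map has rank at most one, so the natural objects to study are limit maps with values in a curve.

We write $B_R$ for the open ball of radius $R$ about $0$ in $\C^2$, $\B$ for the unit ball, $\D_M$ for the open disc of radius $M$ about $0$ in $\C$, and $\D=\D_1$.

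\subsection{Statement of the Main Theorems}

\begin{theorem}\label{universal}
Let $M>0$. There are a regular polynomial map $F$ of $\C^2$ and a constant $b$ such that $\B$ is a wandering Fatou component of $F$ with the following property. For every holomorphic $f:\D\to\D_M$ and every linear form $\ell$ of norm one, some subsequence of the iterates of $F$ converges locally uniformly on $\B$ to $(f\circ\ell,\,b)$.
\end{theorem}

Here are three consequences.
\begin{itemize}
\item Take $M=2$ and conjugate by a dilation. Since $|5f(z/5)|\le 25/16$ on $\D$ for $f\in\mathcal S$, we get a Fatou component $B_{1/5}$ on which $(f(z_1),b/5)$ is a limit map for every $f\in\mathcal S$. This is the phenomenon of \cite{CS} for a single map. Moreover, Theorem~\ref{universal} does not require $f$ to be univalent.
\item Taking $f$ to be a universal covering map, we see that every subdomain of $\D_M\times\{b\}$, of any connectivity, is a limit set of the same component.
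\item The limit maps separate the points of $\B$, although each has rank at most one. In particular, no foliation of the component is collapsed by all of them.
\end{itemize}

One cannot obtain every holomorphic function $\B\to\D_M$, and our second result says precisely what can be obtained. Give the space of these functions the topology of locally uniform convergence. Let $\mathcal C_M$ be the set of those which are locally uniform limits of first coordinates of holomorphic automorphisms of $\C^2$. This class takes the place of the Schlicht class.

It contains every $f\circ\ell$ as above. Indeed, if $\ell'$ is a form independent of $\ell$ and $f_n$ are the Taylor polynomials of $f$, then $(f_n\circ\ell+\ell'/n,\,\ell)$ is an automorphism. It contains no function with an isolated critical point, since such a point persists under perturbation.

Given $M$ and $b$, and a map $F$ which has $\B$ as a Fatou component, set
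\[
\mathcal L(F)=\{h:\B\to\D_M \;:\; (h,b)\text{ is a limit map of $F$ on $\B$}\}.
\]

\begin{theorem}\label{main}
Let $M>0$. There are a constant $b$ and a continuous family $\{F_\omega\}_{0\le\omega\le1}$ of regular polynomial maps of $\C^2$, all of the same degree, such that the following are equivalent for a set $\mathcal F$ of holomorphic functions $\B\to\D_M$.
\begin{enumerate}
\item $\mathcal F$ is a closed subset of $\mathcal C_M$.
\item $\mathcal F=\mathcal L(F)$ for some regular polynomial map $F$ which has $\B$ as a Fatou component and whose iterates are all injective on $\B$.
\item Statement {\rm(2)} holds with $F=F_\omega$ for some $\omega$, and with $\B$ wandering.
\end{enumerate}
\end{theorem}

Theorem~\ref{universal} follows by taking $\mathcal F=\mathcal C_M$. Injectivity in (2) is automatic as soon as $\mathcal L(F)$ separates points. So for no regular polynomial map is $\mathcal L(F)$ strictly larger than $\mathcal C_M$. The degree of our maps is large, and we do not estimate it.

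Our maps preserve four complex lines, which form a square with a saddle point at each corner. The component travels around the square, and the time it spends near successive corners is multiplied each time by a large integer $\alpha$. In suitable coordinates, the passage from one side to the next is close to one of finitely many maps which we may prescribe. Which one is used at the $k$th passage is decided by the $k$th digit, in base $\alpha$, of a fixed multiple of the argument of the contracting eigenvalue. One real parameter thus encodes a whole non-autonomous system.

Finitely many maps, each known only approximately, must then do the work of infinitely many. The proof has three parts.
\begin{itemize}
\item The Generation Lemma (Lemma~\ref{generation}): rotations and eight other maps suffice to approximate any automorphism, and this remains true when the eight maps are perturbed.
\item The Encoding Lemma (Lemma~\ref{encoding}): a polynomial family realizes the required maps approximately, and realizes an irrational rotation, used for waiting, up to summable errors.
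\item The Steering Lemma (Lemma~\ref{steering}): changing only remote digits of the parameter makes an iterate approximate any desired function.
\end{itemize}
An induction then completes the proof.

\subsection{Related Results}

The first wandering Fatou components for polynomial maps of $\C^2$ were found by Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR}. Further examples are due to Astorg, Boc Thaler and Peters \cite{ABTP} and to Berger and Biebler \cite{BB}. In all of these the limit maps are constant. The closest earlier result is that of Astorg and Boc Thaler \cite{ABT}, who obtained the first limit maps of rank one, using skew products tangent to the identity. Geometrically growing passage times, and the arithmetic of the resulting phases, are central to their work as they are to ours.

Boc Thaler \cite[Section 6]{BT} recently gave a polynomial map of $\C^3$ with a wandering domain whose limit sets are not contractible, and left open whether there is an example which extends to projective space. Theorem~\ref{universal} gives such limit sets on $\PP^2$, and on $\PP^3$ after taking a product with a power map. For limit maps on invariant components see \cite{JL,LP,BFP}. We know of no earlier endomorphism of $\PP^2$ with an infinite-dimensional family of limit maps on a Fatou component.

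Dynamics on wandering domains of transcendental functions can be prescribed by approximation theory; see \cite{EMR}. There one has infinitely many coefficients to choose. Turaev \cite{Tu} and Gelfreich and Turaev \cite{GT} obtain universality for \emph{rescaled} iterates of real maps on smaller and smaller domains. Here the domain is fixed and the iterates are not rescaled.

Several ideas are borrowed. Waiting in a Siegel domain, and correcting earlier errors at later stages, come from \cite{CS}. Our cycle of saddles is a holomorphic version of Bowen's example \cite{Ta}. Wandering domains with chosen itineraries go back to Colli and Vargas \cite{CV}. Approximation by compositions of H\'enon-like maps appears in \cite{Tu}, and the use of Lie algebras of vector fields follows Anders\'en and Lempert \cite{AL}.

\section{Background}

Distances in $\C^2$ are Euclidean. Continuous dependence of holomorphic maps on a parameter refers to locally uniform convergence, as does the phrase \emph{limit of automorphisms}.

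\subsection{Limits of Automorphisms}

\begin{theorem}[{\cite[Theorem 2.1]{AL}}]\label{AL}
A biholomorphic map from a ball in $\C^2$ onto a Runge domain is a limit of automorphisms of $\C^2$.
\end{theorem}

Convex domains are Runge. Suppose that $\Theta$ is holomorphic and sufficiently close to the identity on a ball. By the Cauchy estimates, $\Theta$ and $\Theta^{-1}$ map a given smaller concentric ball injectively onto convex domains. So both are limits of automorphisms there. In particular we may fix $\delta_*>0$ such that
\begin{equation}\label{deltastar}
\begin{gathered}
\text{if $|\Theta-\Id|<\delta_*$ on $B_1$, then on $B_{1/2}$ the maps $\Theta^{\pm1}$ are}\\
\text{injective limits of automorphisms, within $\tfrac1{12}$ of the identity.}
\end{gathered}
\end{equation}

\begin{definition}
A holomorphic map $Q$ is \emph{tame} if, for some $s>1$, it is an injective limit of automorphisms on $B_s$.
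\end{definition}

\begin{lemma}\label{tame}
Let $Q$ be tame, with $s$ as above, and let $1<s'<s$. Every holomorphic map $Q'$ sufficiently close to $Q$ on $B_{s'}$ is tame.
\end{lemma}

\begin{proof}
The map $Q^{-1}\circ Q'$ is close to the identity on a ball of radius greater than $1$. It is therefore tame, and so is its composition with $Q$.
\end{proof}

The next lemma explains the appearance of $\mathcal C_M$.

\begin{lemma}\label{necessary}
Let $F$ be regular and let $\B$ be a component of the interior of $\mathcal K$. If $F^n$ is injective on $\B$, then it is a limit of automorphisms on $\B$.
\end{lemma}

\begin{proof}
The set $\mathcal K=\bigcap_k F^{-k}(\overline B_R)$, for $R$ large, is polynomially convex. The image $U=F^n(\B)$ is a component of its interior. Let $K\subset U$ be compact, with polynomial hull $\widehat K$. All small translates of $K$ lie in $\mathcal K$, hence so do all small translates of $\widehat K$. Thus $\widehat K$ lies in the interior of $\mathcal K$.

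Apply the Oka--Weil theorem to the function which is $0$ on $U$ and $1$ on the other components. This gives $\widehat K\subset U$. By Oka--Weil again, $U$ is Runge, and Theorem~\ref{AL} applies.
\end{proof}

\subsection{Siegel's Theorem}

Fix
\[
\lambda_1=e^{2\pi i\sqrt2},\qquad \lambda_2=e^{2\pi i\sqrt3},\qquad \Lambda=\diag(\lambda_1,\lambda_2).
\]
Let $\T$ be the group of rotations $\rho_s=\diag(e^{is_1},e^{is_2})$, $s\in\R^2$. The numbers $1,\sqrt2,\sqrt3$ are algebraic and rationally independent. Hence the positive powers of $\Lambda^4$ are dense in $\T$, and $|\lambda_1^{k_1}\lambda_2^{k_2}-1|\ge C|k|^{-\nu}$ for some $C,\nu>0$ and all non-zero $k\in\Z^2$.

Under this condition Siegel's theorem says the following; see \cite{Po} for the proof by majorants, which gives the uniformity. There is $\gamma\in(0,1)$, depending only on $\Lambda$, such that if $\widehat G(w)=O(|w|^2)$ is holomorphic and bounded by $1$ on $B_1$, then the unique formal solution $\Phi=\Id+O(|w|^2)$ of $(\Lambda+\widehat G)\circ\Phi=\Phi\circ\Lambda$ converges and is bounded by $1$ on $B_\gamma$.

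\begin{lemma}\label{siegel}
For every $R>1$ there is $R'>R$ with the following property. Suppose that $G$ is holomorphic and sufficiently close to $\Lambda$ on $B_{R'}$, and that its fixed point near $0$ has multipliers $\lambda_1,\lambda_2$. Then there is a holomorphic $\Phi:B_R\to B_{R'}$ with $G\circ\Phi=\Phi\circ\Lambda$. It depends continuously on $G$, and tends uniformly to the identity as $G\to\Lambda$.
\end{lemma}

\begin{proof}
Take $R'=2R/\gamma+1$. Conjugating by an affine map near the identity, which depends continuously on $G$, we may assume that $G=\Lambda+\widehat G$ with $\widehat G=O(|w|^2)$ small on $B_{R'-1}$. After a dilation, Siegel's theorem bounds $\Phi$ uniformly on $B_{2R}$. Each Taylor coefficient of $\Phi$ is a polynomial in those of $\widehat G$, so the remaining assertions follow from Montel's theorem.
\end{proof}

\section{The Generation Lemma}

\subsection{Setup}

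Let $\mathcal H$ be a finite set of holomorphic maps $B_{L_0}\to\C^2$. A \emph{word} is a finite composition of elements of $\mathcal H\cup\T$, defined at the points where each factor can be applied in turn.

A map is \emph{approximable} on an open set $\Omega$ if, on each compact subset of $\Omega$, it is a uniform limit of words defined on that subset. This property is preserved by composition and by locally uniform limits. A holomorphic vector field $V$ on $B_1$ is \emph{admissible} if, for each $\Omega\Subset B_1$, its flow $\exp(tV)$ is approximable on $\Omega$ for all small real $t$. By composition, the flow is then approximable for as long as the trajectories of $\overline\Omega$ stay in $B_1$.

The admissible fields form a real Lie algebra $\mathfrak g$. This follows from the usual product formulas for the flows of a sum and of a bracket; see \cite[Section 4.8]{Fo}. The algebra $\mathfrak g$ is invariant under $\T$ and closed under locally uniform convergence.

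We will use the automorphisms
\begin{align*}
\Psi_1&=(x+1,\;ye^{ix}), & \Psi_2&=(ye^{ix},\;x+1),\\
\Psi_3&=(x,\;y+x^2), & \Psi_4&=(y+x^2,\;x).
\end{align*}
The circle actions $t\mapsto\Psi_j\circ\rho_{(t,0)}\circ\Psi_j^{-1}$ are generated by
\begin{align*}
V_1&=i(x-1)\partial_x+(1-x)y\,\partial_y, & V_2&=i(y-1)\partial_y+(1-y)x\,\partial_x,\\
V_3&=ix\,\partial_x+2ix^2\partial_y, & V_4&=iy\,\partial_y+2iy^2\partial_x.
\end{align*}

\begin{lemma}\label{lie}
If $\mathfrak g$ contains fields $\widetilde V_1,\dots,\widetilde V_4$ sufficiently close to $V_1,\dots,V_4$ on $B_1$, then it contains every holomorphic vector field on $B_1$. The closeness required is independent of $\mathcal H$.
\end{lemma}

\begin{proof}
Say that $x^{k_1}y^{k_2}\,x\partial_x$ and $x^{k_1}y^{k_2}\,y\partial_y$ have \emph{weight} $k\in\Z^2$. Pulling back by $\rho_s$ multiplies a field of weight $k$ by $e^{ik\cdot s}$. Write $V^{(k)}$ for the component of $V$ of weight $k$.

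The set $\mathfrak a=\mathfrak g\cap i\mathfrak g$ is a closed, $\T$-invariant complex subspace, and an ideal of $\mathfrak g$. Averaging over $\T$ shows that it contains the weight components of its members. For $V\in\mathfrak g$ we may average only against real functions. This gives $\zeta V^{(k)}+\bar\zeta V^{(-k)}\in\mathfrak g$ for all $\zeta\in\C$ and $k\ne0$. No non-zero holomorphic field has weight $(-2,1)$ or $(1,-2)$. Taking $V=\widetilde V_3,\widetilde V_4$, we conclude that $x^2\partial_y$ and $y^2\partial_x$ lie in $\mathfrak a$.

If $V\in\mathfrak g$, and $V'\in\mathfrak a$ has pure weight, then each $[V^{(k)},V']$ is a weight component of $[V,V']$ and so lies in $\mathfrak a$. Among the weight components of $\widetilde V_1$ and $\widetilde V_2$ are non-zero multiples of $\partial_x$ and $\partial_y$, and a field
\[
Z=b_1x^2\partial_x+b_2xy\,\partial_y,\qquad 2b_1+b_2\ne0 .
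\]
Bracketing with $\partial_x$ and $\partial_y$ puts $x\partial_y$, $y\partial_x$, $\partial_x$ and $\partial_y$ in $\mathfrak a$. Then $\mathfrak a$ contains
\[
[x\partial_y,y\partial_x]=x\partial_x-y\partial_y\quad\text{and}\quad[\partial_x,Z]=2b_1x\partial_x+b_2y\partial_y .
\]
It therefore contains all linear fields, and also $Z=[x\partial_x,Z]$.

Under the linear fields, the homogeneous fields of degree $k\ge1$ split into two non-isomorphic irreducible modules, one of which consists of the divergence-free fields. So $\mathfrak a$ contains all fields of degree $k$ once it contains a non-zero one with zero divergence and one with non-zero divergence. For $k=2$ we have $x^2\partial_y$ and $Z$. In particular $x^2\partial_x$ and $xy\partial_y$ lie in $\mathfrak a$. The identities
\[
[x^2\partial_x,\,x^k\partial_y]=kx^{k+1}\partial_y,\qquad [x^2\partial_x,\,x^ky\,\partial_y]=kx^{k+1}y\,\partial_y
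\]
supply the two fields in every higher degree. Finally, polynomial fields are dense.
\end{proof}

\subsection{Statement and Proof of the Generation Lemma}

The difficulty is that words do not involve inverses, and that the elements of $\mathcal H$ are known only approximately. We overcome this by finding words which are exactly conjugate to $\Lambda$.

\begin{lemma}[The Generation Lemma]\label{generation}
There are $L_0>1$ and $\delta_0>0$ with the following property. Suppose that $\mathcal H$ contains maps $H_j^\pm$ within $\delta_0$ of $\Psi_j^{\pm1}$ on $B_{L_0}$, for $1\le j\le4$. Let $Q$ and $Q'$ be tame maps which send $\overline\B$ into $B_1$. Then, for some $s>1$, the map $Q'$ is a uniform limit on $\overline B_s$ of maps $W\circ Q$, where $W$ is a word defined on $Q(\overline B_s)$.
\end{lemma}

\begin{proof}
{\bf Step 1:} Every vector field is admissible.

Choose $R$ with $\Psi_j(B_{R-1})\supset B_2$ for each $j$, and take $R'$ from Lemma~\ref{siegel}. Fix $j$. For $s,t\in\R^2$ with $|s|,|t|\le1$, consider the word
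\[
W_{s,t}=H_j^+\circ\Lambda\rho_s\circ\bigl(H_1^+\circ\rho_{(t_1,0)}\circ H_1^-\bigr)\circ\bigl(H_2^+\circ\rho_{(t_2,0)}\circ H_2^-\bigr)\circ H_j^- .
\]
Fix $L_0$ so large that, when each $H_i^\pm$ is replaced by $\Psi_i^{\pm1}$, all partial compositions send $\Psi_j(\overline B_{R'})$ into $B_{L_0-1}$. As $\delta_0\to0$, the map $\Psi_j^{-1}\circ W_{s,t}\circ\Psi_j$ converges on $B_{R'}$, uniformly in $s$, $t$ and $\mathcal H$, to
\[
W^0_{s,t}=\Lambda\rho_s\circ\exp(t_1V_1)\circ\exp(t_2V_2).
\]

We have $DV_1(0)=\diag(i,1)$ and $DV_2(0)=\diag(1,i)$. The fixed point of $W^0_{s,t}$ near $0$ and the second derivatives of $W^0_{s,t}$ are $O(|t|)$. So, up to terms of second order in $(s,t)$, the multipliers of this fixed point are
\[
\lambda_1(1+is_1+it_1+t_2),\qquad \lambda_2(1+is_2+t_1+it_2).
\]
They thus define a local diffeomorphism from $(\R^4,0)$ to a neighbourhood of $(\lambda_1,\lambda_2)$ in $\C^2$. By invariance of the Brouwer degree, for small $\delta_0$ there is $(s,t)$ for which the multipliers of $\Psi_j^{-1}\circ W_{s,t}\circ\Psi_j$ are exactly $\lambda_1,\lambda_2$. We may take $(s,t)\to0$ as $\delta_0\to0$.

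Lemma~\ref{siegel} now gives $\Phi$, close to the identity, such that $\widetilde\Psi=\Psi_j\circ\Phi$ satisfies $W_{s,t}\circ\widetilde\Psi=\widetilde\Psi\circ\Lambda$ on $B_R$. All the powers of $W_{s,t}$ are therefore words defined on $\widetilde\Psi(B_{R-1/2})\supset B_1$. The powers of $\Lambda$ are dense in $\T$, so $\widetilde\Psi\circ\rho\circ\widetilde\Psi^{-1}$ is approximable on $B_1$ for every $\rho\in\T$. Hence $\widetilde V_j=\widetilde\Psi_*(ix\partial_x)$ is admissible. It tends to $V_j$ on $B_1$ as $\delta_0\to0$. We fix $\delta_0$ so small that Lemma~\ref{lie} applies.

{\bf Step 2:} Passing from one automorphism to another.

Let $K$ be a closed ball about $0$, and let $A,A'$ be automorphisms which send $K$ into $B_1$. There is a smooth path $A_t$ of automorphisms from $A$ to $A'$ with $A_t(0)\in B_1$. To see this, deform $A$ to its affine part through the maps $A(0)+(A(tz)-A(0))/t$, do the same for $A'$, and join the affine parts. For small $\kappa>0$, all the maps $z\mapsto A_t(\kappa z)$ send $K$ into $B_1$. We join $A(z)$ to $A(\kappa z)$, and $A'(\kappa z)$ to $A'(z)$, by varying the dilation factor.

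This gives a piecewise smooth path of automorphisms from $A$ to $A'$, all of which send $K$ into $B_1$. It is generated by a time-dependent entire vector field. Freezing time on short intervals approximates $A'\circ A^{-1}$ near $A(K)$ by compositions of flows of admissible fields, with trajectories in $B_1$. So $A'\circ A^{-1}$ is approximable on a neighbourhood of $A(K)$.

{\bf Step 3:} Conclusion.

Choose $1<s<s'$ so that $Q$ and $Q'$ send $K=\overline B_{s'}$ into $B_1$ and are injective limits of automorphisms near $K$. Let $A$ and $A'$ be automorphisms close to $Q$ and $Q'$ on $K$. Then $Q(\overline B_s)\subset A(K)$, and $A^{-1}\circ Q$ is close to the identity on $\overline B_s$. So $A'\circ A^{-1}\circ Q$ is close to $Q'$ there, and Step 2 finishes the proof.
\end{proof}

The maps which we can build into a polynomial have a special form. Call a map \emph{elementary} if it is of the form
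\[
E(\xi,\eta)=(\eta+\psi(\xi),\;\varphi(\xi))
\]
with $\varphi$ and $\psi$ polynomials. We do not require it to be invertible.

\begin{lemma}\label{elementary}
The semigroup generated by the elementary maps contains all affine automorphisms. Each $\Psi_j^{\pm1}$ is a uniform limit on $B_{L_0}$ of elements of this semigroup.
\end{lemma}

\begin{proof}
The semigroup contains $(\xi,\eta)\mapsto(\eta,\xi)$. It therefore contains all maps $(\varphi(\xi),\eta+\psi(\xi))$ and $(\xi,\varphi(\eta))$, and so all affine automorphisms, as well as $\Psi_3^{\pm1}$ and $\Psi_4^{\pm1}$. It remains to approximate $(x,ye^{\pm ix})$ on a given ball. For $C$ large,
\[
ye^{\pm ix}=\exp\bigl(\log(y+C)\pm ix\bigr)-Ce^{\pm ix}.
\]
This writes the map as a composition of four maps of the two types above, with holomorphic functions on discs in place of polynomials. Replace each function by a Taylor polynomial.
\end{proof}

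\section{The Encoding Lemma}

\subsection{Setup}

Fix $M>0$ and put $\tau^0=(\lambda_1+\lambda_2,\,-\lambda_1\lambda_2)$. The linear elementary map $(\eta+\tau_1^0\xi,\;\tau_2^0\xi)$ has eigenvalues $\lambda_1,\lambda_2$. So it equals $S\Lambda S^{-1}$ for a linear map $S=(S_1,S_2)$. Multiplying $S$ by a large constant, we arrange that
\begin{equation}\label{S}
S(B_{1/4})\supset\overline\D_{M+2}\times\overline\D_{M+2}.
\end{equation}
A \emph{generator} is a map $S^{-1}\circ E\circ S$ with $E$ elementary. Let $g_0=g_1=\Lambda$, and let $g_2,\dots,g_J$ be any generators. Write $g_j=S^{-1}\circ E_j\circ S$, where $E_j=(\eta+\psi_j(\xi),\varphi_j(\xi))$.

Let $\Sigma$ be the space of sequences $a=(a_0,a_1,\dots)$ of digits in $\{0,\dots,J\}$, with the product topology. A \emph{code} is a sequence $d\in\Sigma$ with $d_0=1$ and $d_1=0$. Its tails are $d^k=(d_k,d_{k+1},\dots)$. Given integers $\alpha>J$ and $N_0\ge1$, put
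\[
N_k=N_0\alpha^k,\qquad \theta(a)=\sum_{i\ge0}a_i\alpha^{-i-1},\qquad \omega(d)=\frac1{N_0}\sum_{k\ge1}d_k\alpha^{-k}.
\]
Then $\omega(d)\in[0,1]$, and
\begin{equation}\label{phase}
N_k\,\omega(d)\equiv\theta(d^{k+1})\pmod 1 .
\end{equation}

The square is formed by the lines $x=0$, $x=1$, $y=0$ and $y=1$. They are permuted by the map $\sigma(x,y)=(y,1-x)$, which has order $4$ and sends $(1,0)$ to $(0,0)$. Put
\[
c=\tfrac13,\qquad r=\alpha^{-3/2},\qquad c_j=ce^{2\pi ij/\alpha}.
\]
The scale $r$ is much smaller than the effect $\alpha^{-1}$ of the leading digit on $\theta$, and much larger than the effect $O(\alpha^{-2})$ of all the others. Finally, define the affine maps
\[
\iota_j(\zeta)=\bigl(c_j(1+r\zeta),\,0\bigr),\qquad
\Xi(z_1,z_2)=\bigl(c_1(1+rz_1),\;c\,2^{-\alpha N_0}(1+rz_2)\bigr).
\]
With $b=-1/r$ we have $\iota_1(\zeta)=\Xi(\zeta,b)$. The Fatou component will be $\Xi(\B)$, and we will conjugate by $\Xi$ at the very end.

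\subsection{Statement and Proof of the Encoding Lemma}

\begin{lemma}[The Encoding Lemma]\label{encoding}
Let generators as above, $L>1$ and $\delta>0$ be given. There exist
\begin{itemize}
\item integers $\alpha$ and $N_0$, and a continuous family $\{F_\omega\}_{0\le\omega\le1}$ of regular polynomial maps of one degree, commuting with $\sigma$,
\item holomorphic maps $G_{\omega,a}:B_L\to\C^2$, continuous in $(\omega,a)\in[0,1]\times\Sigma$,
\item for each code $d$ and each $k\ge0$, holomorphic maps $\chi_k^d,\,G_k^d:B_L\to\C^2$, continuous in $d$, with $\chi_k^d$ injective,
\end{itemize}
such that the following hold, where $\omega=\omega(d)$ and $F=F_\omega$ whenever a code is involved.
\begin{enumerate}
\item If $w$ and $G_k^d(w)$ lie in $B_L$, then
\[
\sigma\circ F^{N_{k+1}+1}\circ\chi_k^d(w)=\chi_{k+1}^d\circ G_k^d(w).
\]
The points $\sigma\circ F^i\circ\chi_k^d(w)$, $1\le i\le N_{k+1}$, lie in $\{|x|\le\frac15,\ |y|\le\frac25\}$.
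\item $|G_k^d-G_{\omega,d^k}|\le\eps_k$, where $\eps_k$ is independent of $d$ and $\sum\eps_k<\delta$.
\item $|G_{\omega,a}-g_{a_0}|<\delta$. If $a_0=\dots=a_l=0$, then $|G_{\omega,a}-\Lambda|\le\delta2^{-l}$. In particular $G_{\omega,0}=\Lambda$.
\item There are disjoint closed discs $\Delta_j\subset\{\frac14<|x|<\frac25\}$, with $\iota_j(\D_M)\subset\Delta_j\times\{0\}$, such that $\chi_k^d(B_L)\subset\Delta_{d_k}\times\{|y|\le2^{-N_{k+1}}\}$.
\item For $j=0,1$ there are holomorphic functions $\ell_{j,\omega}$, continuous in $\omega$ and within $\delta$ of $S_1$ on $B_L$, such that $|\chi_k^d-\iota_j\circ\ell_{j,\omega}|\le\eps_k$ whenever $d^k=(j,0,0,\dots)$.
\item The map $Q_0^d=(\chi_0^d)^{-1}\circ\Xi$ is defined on $B_2$, and is within $\delta$ of $S^{-1}$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $R>L+2$ with $g_j(\overline B_{L+1})\subset B_{R-1}$ for all $j$, and take $R'$ from Lemma~\ref{siegel}. Put $L_1=\|S\|R'+M$ and
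\[
\Delta_j=\{c_j(1+r\xi):|\xi|\le L_1+2\}.
\]
For large $\alpha$, these discs and the discs $\{|x|\le\frac14\}$ and $\{|x-1|\le\frac12\}$ are pairwise disjoint. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\alpha\to\infty$ and are uniform in all other parameters. The constant in $O_\alpha(\cdot)$ may depend on $\alpha$, but not on $N_0$, $k$, $d$ or the parameters $\omega,\tau$ below. We choose $N_0$ last.

The saddles will have eigenvalues $2$ and
\[
\mu=2^{-\alpha}e^{2\pi i\omega}.
\]
We need an auxiliary parameter $\tau$ in a small closed ball about $\tau^0$, whose radius is independent of $\alpha$. Until Step 5, we replace $\psi_0$ and $\varphi_0$ by $\tau_1\xi$ and $\tau_2\xi$. The ball is chosen so that $1$ is never an eigenvalue of the resulting map $E_0^\tau$.

{\bf Step 1:} The data on one side of the square.

We prescribe a polynomial $p$, which will be the restriction of $F$ to $\{y=0\}$, and a polynomial $m$, which will be the derivative of $F$ transverse to this line. Their models are
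\[
\begin{array}{lll}
p=2x, & m=\mu & \text{on }|x|\le\frac14,\\[2pt]
1-p=\mu(1-x), & m=2 & \text{on }|x-1|\le\frac12,\\[2pt]
1-p=c(1+r\varphi_j(\xi)),\quad & m=1+r\psi_j(\xi)\quad & \text{at }x=c_j(1+r\xi)\in\Delta_j .
\end{array}
\]
These are affine in $(\mu,\tau)$. By Runge's theorem we approximate each coefficient function by a polynomial with the same value and derivative at $0$ and at $1$. This gives $p$ and $m$, affine in $(\mu,\tau)$, with
\begin{equation}\label{corners}
p(0)=0,\quad p(1)=1,\quad p'(0)=m(1)=2,\quad p'(1)=m(0)=\mu .
\end{equation}
Put $q(y)=1-p(1-y)$. Taking the approximation close enough, we ensure that $p$ and $m$ are within $r^2$ of their models on each $\Delta_j$, and that the functions
\[
u_1(x)=\log\frac{p(x)}{2x},\qquad v_1(x)=\log\frac{m(x)}{\mu}\qquad(|x|\le\tfrac14),
\]
\[
u_2(y)=\log\frac{m(1-y)}{2},\qquad v_2(y)=\log\frac{q(y)}{\mu y}\qquad(|y|\le\tfrac12)
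\]
have modulus less than $r^2$. All four vanish at $0$.

{\bf Step 2:} The polynomial map.

Put $p_1(x)=(p(x)-x)/(x(1-x))$ and $m_1(y)=m(1-y)-1$. By \eqref{corners}, these are polynomials with $p_1(0)=m_1(0)=1$ and $p_1(1)=-m_1(1)=1-\mu$. Define
\begin{align*}
P(x,y)={}&(1-y)p_1(x)-y\,p_1(1-x)+(1-x)m_1(y)-x\,m_1(1-y)\\
&-1+\mu x+(2-\mu)y .
\end{align*}
Substitution shows that $P(x,0)=p_1(x)$, $P(0,y)=m_1(y)$ and $P\circ\sigma^2=-P$. Set
\[
F_1=x+x(1-x)P(x,y)+\kappa\,(2x-1)\bigl(x(1-x)\bigr)^D,\qquad F=(F_1,\;F_1\circ\sigma).
\]
Here $D\ge2$ is so large that the last term has higher degree than the others, and $\kappa\ne0$ is small. The leading part of $F$ is a non-zero multiple of $(x^{2D+1},y^{2D+1})$, so $F$ is regular. The last term changes $F_1(x,0)$ slightly. For small $\kappa$, the polynomial $F_1(x,0)$ still has all the properties in Step 1, and from now on we call it $p$.

Since $F_1\circ\sigma^2=1-F_1$, the map $F=(F_1,F_2)$ commutes with $\sigma$. On the axes,
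\begin{equation}\label{axes}
\begin{aligned}
F(x,0)&=(p(x),0), & \partial_yF_2(x,0)&=m(x),\\
F(0,y)&=(0,q(y)), & \partial_xF_1(0,y)&=m(1-y).
\end{aligned}
\end{equation}

{\bf Step 3:} Coordinates near a saddle.

On $|x|<\frac9{20}$, the polynomial $p$ has an inverse branch which fixes $0$, takes values in $|x|<\frac14$, and satisfies $|p^{-1}(x)|\le\frac35|x|$. Also $|q(y)|\le\frac12|y|$ for $|y|\le\frac12$. By the Schwarz lemma, the series
\[
u(x,y)=-\sum_{i\ge1}u_1(p^{-i}(x))+\sum_{i\ge0}u_2(q^i(y)),
\]
\[
v(x,y)=-\sum_{i\ge1}v_1(p^{-i}(x))+\sum_{i\ge0}v_2(q^i(y))
\]
converge on the bidisc of radius $\frac9{20}$, and are $O(r^2)$. So $X=xe^u$ and $Y=ye^v$ are coordinates on the bidisc of radius $\frac25$, and their range contains the bidisc of radius $\frac38$.

The quotients $(X\circ F)/(2X)$ and $(Y\circ F)/(\mu Y)$ are holomorphic near the cross $\{xy=0,\ |x|\le\frac15,\ |y|\le\frac25\}$. By \eqref{axes} and the definitions of $u$ and $v$, both equal $1$ on each axis. Hence
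\begin{equation}\label{linear}
X\circ F=2X\bigl(1+O_\alpha(xy)\bigr),\qquad Y\circ F=\mu Y\bigl(1+O_\alpha(xy)\bigr)
\end{equation}
whenever $|x|\le\frac15$, $|y|\le\frac25$ and $|xy|$ is small enough.

{\bf Step 4:} The return map.

Fix a code $d$ and let $\omega=\omega(d)$. For $|\xi|,|\eta|\le L_1$, let $\widehat\chi_k(\xi,\eta)$ be the point with coordinates
\begin{equation}\label{chart}
X=ce^{2\pi i\theta(d^k)}(1+r\xi),\qquad Y=c\,\mu^{N_k}(1+r\eta).
\end{equation}
Write $n=N_{k+1}$, so that $|\mu|^{N_k}=2^{-n}$. Since $\theta(d^k)=d_k/\alpha+o(r)$, this point has $x=c_{d_k}(1+r\xi+o(r))\in\Delta_{d_k}$ and $|y|\le2^{-n}$.

Let $\tilde x=\tilde x(X)$ solve $\tilde xe^{u(\tilde x,0)}=X$. Then $x=\tilde x+O_\alpha(2^{-n})$. Define
\begin{align*}
\Pi_1(X)&=m(\tilde x)\exp\bigl(u(0,1-p(\tilde x))-v(\tilde x,0)\bigr),\\
\Pi_2(X)&=c^{-1}(1-p(\tilde x))\exp\bigl(v(0,1-p(\tilde x))\bigr).
\end{align*}
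By Step 1, with $j=d_k$,
\begin{equation}\label{Pi}
\Pi_1(X)=1+r\psi_j(\xi)+o(r),\qquad \Pi_2(X)=1+r\varphi_j(\xi)+o(r).
\end{equation}
Apply $\sigma\circ F=(F_2,1-F_1)$ to our point. By \eqref{axes}, the image has coordinates
\[
X_0=\Pi_1(X)\,Y\,\bigl(1+O_\alpha(2^{-n})\bigr),\qquad Y_0=c\,\Pi_2(X)\bigl(1+O_\alpha(2^{-n})\bigr).
\]
In particular $|X_0|\le0.34\cdot2^{-n}$ and $|Y_0|\le0.34$.

Now apply $F$ a further $n$ times, and let $(X_i,Y_i)$ be the coordinates after $i$ steps. We claim that $|X_i|\le0.35\cdot2^{i-n}$ and $|Y_i|\le0.35|\mu|^i$ for $0\le i\le n$. If these bounds hold for some $i<n$, then the point has $|x|\le\frac15$, $|y|\le\frac25$ and $|xy|\le2^{-n}$. So \eqref{linear} applies with relative error $O_\alpha(2^{-n})$. The accumulated relative error is $O_\alpha(n2^{-n})$, and the claim follows by induction when $N_0$ is large.

By \eqref{phase}, we have $2^n\mu^{N_k}=(2^\alpha\mu)^{N_k}=e^{2\pi i\theta(d^{k+1})}$. Therefore
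\begin{align*}
X_n&=ce^{2\pi i\theta(d^{k+1})}(1+r\eta)\,\Pi_1(X)\bigl(1+O_\alpha(n2^{-n})\bigr),\\
Y_n&=c\,\mu^{N_{k+1}}\,\Pi_2(X)\bigl(1+O_\alpha(n2^{-n})\bigr).
\end{align*}
Comparing with \eqref{chart}, we see that in the charts $\widehat\chi_k$ and $\widehat\chi_{k+1}$ the map $\sigma\circ F^{n+1}$ is
\begin{equation}\label{return}
\Gamma_{d^k}+O_\alpha(n2^{-n}),
\end{equation}
where, for any $a\in\Sigma$ and any $\omega$, we define
\[
\Gamma_a(\xi,\eta)=\left(\frac{(1+r\eta)\Pi_1(X)-1}{r},\ \frac{\Pi_2(X)-1}{r}\right),\qquad X=ce^{2\pi i\theta(a)}(1+r\xi).
\]
The map $\Gamma_a$ is defined for $|\xi|,|\eta|\le L_1+1$. It is continuous in $(\omega,a,\tau)$ and holomorphic in $\tau$. By \eqref{Pi}, which holds on this larger set too,
\begin{equation}\label{Gamma1}
\Gamma_a=E_{a_0}+o(1),
\end{equation}
with $E_0^\tau$ in place of $E_0$.

Suppose that $a_0=\dots=a_l=0$, so that $\theta(a)=O(\alpha^{-l-2})$. Then $\Gamma_a(\xi,\eta)=\Gamma_0(\tilde\xi,\eta)$ with $\tilde\xi-\xi=O(\alpha^{-l-2}/r)$. The Cauchy estimates give
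\begin{equation}\label{Gamma2}
\Gamma_a-\Gamma_0=O(\alpha^{-l-1/2})\qquad\text{for }|\xi|,|\eta|\le L_1 .
\end{equation}

{\bf Step 5:} Making the waiting map an exact rotation.

By \eqref{Gamma1}, the map $\Gamma_0$ has a unique fixed point near $0$, which depends holomorphically on $\tau$. At this point $(\operatorname{tr}D\Gamma_0,\,-\det D\Gamma_0)=\tau+o(1)$. By the Cauchy estimates and the inverse function theorem, for large $\alpha$ there is a unique $\tau(\omega)$ near $\tau^0$ for which this pair equals $\tau^0$. It is continuous in $\omega$, and $\tau(\omega)=\tau^0+o(1)$. We set $\tau=\tau(\omega)$ from now on. This defines $F_\omega$.

The map $S^{-1}\circ\Gamma_0\circ S$ is $\Lambda+o(1)$ on $B_{R'}$ and has multipliers $\lambda_1,\lambda_2$. Lemma~\ref{siegel} conjugates it to $\Lambda$ by a map $\Phi_\omega=\Id+o(1)$ on $B_R$, continuous in $\omega$. On $B_L$, set
\[
\chi_k^d=\widehat\chi_k\circ S\circ\Phi_\omega,\qquad G_{\omega,a}=(S\circ\Phi_\omega)^{-1}\circ\Gamma_a\circ S\circ\Phi_\omega .
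\]
Define $G_k^d$ in the same way from the exact return map \eqref{return}. The choice of $R$ ensures that these compositions make sense.

{\bf Step 6:} Verification.

Statements (1) and (4) were proved in Step 4. Statement (3) follows from \eqref{Gamma1} and \eqref{Gamma2} when $\alpha$ is large.

For (5), define $\ell_{j,\omega}$ by $c_j(1+r\ell_{j,\omega})=\tilde x\bigl(c_j(1+r\xi)\bigr)$, where $\xi=S_1\circ\Phi_\omega$. Then $\ell_{j,\omega}=S_1+o(1)$. If $d^k=(j,0,0,\dots)$, then $\theta(d^k)=j/\alpha$, and so $\chi_k^d-\iota_j\circ\ell_{j,\omega}=O_\alpha(2^{-N_{k+1}})$.

For (6), the conditions $d_0=1$ and $d_1=0$ give $\theta(d^0)=1/\alpha+o(r)$ and $N_0\omega=o(r)$. Thus $\mu^{N_0}=2^{-\alpha N_0}(1+o(r))$. Since $u,v=O(r^2)$, we obtain $\widehat\chi_0^{-1}\circ\Xi=\Id+o(1)$ on $B_2$, uniformly in $N_0$.

We now fix $\alpha$ large, and then take $\eps_k=CN_{k+1}2^{-N_{k+1}}$ with $C$ large. For $N_0$ large, (2) and (5) hold.
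\end{proof}

\section{The Steering Lemma}

\subsection{Setup}

A \emph{block} is a finite string of digits $\beta=(\beta_0,\dots,\beta_{|\beta|-1})$. Put $g_\beta=g_{\beta_{|\beta|-1}}\circ\dots\circ g_{\beta_0}$. The semigroup in Lemma~\ref{elementary} is invariant under conjugation by $S$. We can therefore fix generators $g_2,\dots,g_J$, and eight blocks with digits in $\{2,\dots,J\}$, whose maps $g_\beta$ are within $\delta_0/2$ of the eight maps $\Psi_j^{\pm1}$ on $B_{L_0}$. We also use the two blocks $(0)$ and $(1)$.

Choose $L>L_0+4$ so that all partial compositions of these ten $g_\beta$ send $\overline B_{L_0+1}$ into $B_{L-3}$. Apply the Encoding Lemma with this $L$, and with a small $\delta<\frac1{10}$ to be specified shortly. The numbers (1)--(6) below refer to the statement of that lemma.

A block affects the return maps slightly even before it begins, and we must account for this. Write $\beta$ in positions $0,\dots,|\beta|-1$ of a two-sided sequence of zeros. For $i\in\Z$, let $\beta[i]\in\Sigma$ be the tail which starts at position $i$. Define
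\[
I^l_{\beta,\omega}=G_{\omega,\beta[-1]}\circ\dots\circ G_{\omega,\beta[-l]}\circ\Lambda^{-l}.
\]
By (3), $|G_{\omega,\beta[-i]}-\Lambda|\le\delta2^{1-i}$ for $i\ge1$. As $\Lambda$ is an isometry, $I^l_{\beta,\omega}$ is defined on $B_{L-1}$ and is within $2\delta$ of the identity. These maps are therefore uniformly Lipschitz on smaller balls. Moreover, $I^{l+1}_{\beta,\omega}$ is $I^l_{\beta,\omega}$ precomposed with a map within $\delta2^{-l}$ of the identity. So they converge on $B_{L-2}$, uniformly in $\omega$, to a map $I_{\beta,\omega}$. On $B_{L_0}$, put
\[
H_{\beta,\omega}=G_{\omega,\beta[|\beta|-1]}\circ\dots\circ G_{\omega,\beta[0]}\circ I_{\beta,\omega}.
\]
For $j=0,1$, also put
\[
\Theta_{j,\omega}=S^{-1}\circ\bigl(\ell_{j,\omega}\circ I_{(j),\omega},\;S_2\bigr).
\]
All of these maps are continuous in $\omega$. In view of (3) and (5), we can choose $\delta$ so small that the following hold for every $\omega$.
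\begin{enumerate}
\item[(a)] The partial compositions of each $H_{\beta,\omega}$ send $B_{L_0}$ into $B_{L-2}$.
\item[(b)] The maps $H_{\beta,\omega}$ of the eight blocks satisfy the hypothesis of the Generation Lemma.
\item[(c)] $\Theta_{j,\omega}$ and $\Lambda^{-1}\circ H_{(j),\omega}$ are within $\delta_*$ of the identity on $B_1$, for $j=0,1$.
\item[(d)] Every holomorphic map within $4\delta$ of $S^{-1}$ on $B_{3/2}$ is tame and sends $\overline\B$ into $B_1$.
\end{enumerate}
For (d) we use \eqref{S} and Lemma~\ref{tame}.

For a code $d$, define the \emph{states} $Q_k^d=G_{k-1}^d\circ\dots\circ G_0^d\circ Q_0^d$. We say that $d$ is \emph{confined} on a closed ball $K\subset B_2$ if $Q_k^d(K)\subset B_L$ for all $k$. A code is \emph{finite} if it ends in zeros.

Let $d$ be finite and confined on $K$. By (2) and (3), $|Q^d_{k+1}-\Lambda Q_k^d|\le\eps_k$ for large $k$. So $\Lambda^{-k}Q_k^d$ converges uniformly on $K$ to a map $Q_\infty^d$. Put
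\[
\mathcal O(d)=\{\rho\circ Q^d_\infty:\rho\in\T\}.
\]
Each element of $\mathcal O(d)$ is the limit of $Q_n^d$ along a sequence of multiples of $4$.

\begin{lemma}\label{oneblock}
Let $d$ be finite and confined on $K$, let $\omega=\omega(d)$, and let $\beta$ be one of the ten blocks. Suppose that $Q\in\mathcal O(d)$ and $Q(K)\subset B_{L_0}$. Let $n\to\infty$ along a sequence for which $Q_n^d\to Q$, and let $d'=d'(n)$ be the code obtained by writing $\beta$ into $d$, starting at position $n$.

Then $d'$ is confined on $K$ for large $n$. Moreover, uniformly on $K$, we have $Q_n^{d'}\to I_{\beta,\omega}\circ Q$, and some element of $\mathcal O(d')$ tends to $H_{\beta,\omega}\circ Q$.
\end{lemma}

\begin{proof}
Put $e_k=\sum_{i\ge k}\eps_i$. Fix $l\ge1$, and fix $k$ beyond the last non-zero digit of $d$, so large that $Q_k^d(K)\subset B_{L_0}$. We follow the states of $d'$ through four periods.

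Up to time $k$, they converge to the states of $d$, because $d'\to d$.

For $k\le i<n$, statements (2) and (3) give $|G_i^{d'}-\Lambda|\le\eps_i+\delta2^{-(n-1-i)}$. So the states stay in $B_{L_0+1}$ up to time $n$, and
\[
|Q^{d'}_{n-l}-\Lambda^{n-l-k}Q_k^{d'}|\le e_k+2\delta2^{-l}.
\]
We also have $|Q_n^d-\Lambda^{n-k}Q_k^d|\le e_k$. Hence
\[
\limsup_{n\to\infty}\,\sup_K|Q^{d'}_{n-l}-\Lambda^{-l}Q|\le2e_k+2\delta2^{-l}.
\]

For $-l\le i<|\beta|$, the maps $G^{d'}_{n+i}$ converge to $G_{\omega,\beta[i]}$, by (2) and the fact that $\omega(d')\to\omega$. The maps $I^l_{\beta,\omega}$ are uniformly Lipschitz on $B_{L_0+1}$. Letting first $n\to\infty$, and then $k,l\to\infty$, we obtain
\[
Q_n^{d'}\to I_{\beta,\omega}\circ Q,\qquad Q^{d'}_{n+|\beta|}\to H_{\beta,\omega}\circ Q .
\]
By (a), the states in between lie in $B_{L-1}$ for large $n$.

After time $n+|\beta|$, all the digits are zero and the total error is at most $e_n$. So $d'$ is confined, and $\Lambda^{n+|\beta|}\circ Q^{d'}_\infty$ is within $e_n$ of $Q^{d'}_{n+|\beta|}$.
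\end{proof}

\subsection{Statement and Proof of the Steering Lemma}

Call a finite code $d$ \emph{good} if it is confined on some $\overline B_s$ with $s>1$, and $Q_\infty^d$ is tame and sends $\overline\B$ into $B_1$. By (2), (3), (6) and (d), the code $(1,0,0,\dots)$ is good.

\begin{lemma}[The Steering Lemma]\label{steering}
Let $d$ be a good code, $j\in\{0,1\}$, $h\in\mathcal C_M$, $0<t<1$ and $\eps>0$. There are a good code $d'$, agreeing with $d$ in as many initial places as we wish, and an arbitrarily large multiple $n$ of $4$, such that $d'_n=j$ and
\[
|\chi_n^{d'}\circ Q_n^{d'}-\iota_j\circ h|<\eps\qquad\text{on }\overline B_t .
\]
The code $d'$ has no new digit $1$, except at position $n$ when $j=1$.
\end{lemma}

\begin{proof}
For $t'<1$ close to $1$, the function $h(t'z)$ is close to $h$ on $\overline B_t$, and its supremum on $\overline\B$ is less than $M$. By the definition of $\mathcal C_M$, there is thus an automorphism $A=(A_1,A_2)$ with $|A_1|<M$ on $\overline\B$ and $|\iota_j\circ A_1-\iota_j\circ h|<\eps/2$ on $\overline B_t$. Multiplying $A_2$ by a small constant, we may assume that $|A_2|<M$ on $\overline\B$.

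Let $\omega=\omega(d)$ and set
\[
Q'=\Theta_{j,\omega}^{-1}\circ S^{-1}\circ A .
\]
By \eqref{S}, (c) and \eqref{deltastar}, the maps $Q'$ and $H_{(j),\omega}\circ Q'$ are tame and send $\overline\B$ into $B_{1/2}$. By the definition of $\Theta_{j,\omega}$,
\begin{equation}\label{display}
\ell_{j,\omega}\circ I_{(j),\omega}\circ Q'=A_1 .
\end{equation}

By (b) and the Generation Lemma, there is a ball $K=\overline B_s$ with $s>1$ on which $Q'$ is a uniform limit of maps $W\circ Q^d_\infty$. Here $W$ is a word in $\T$ and the eight maps $H_{\beta,\omega}$. We take $s$ so close to $1$ that $d$ is confined on $K$, and that $Q'$ and $H_{(j),\omega}\circ Q'$ are injective limits of automorphisms near $K$ with values in $B_{1/2}$.

We carry out $W$ one letter at a time. A letter from $\T$ requires no action, since $\mathcal O(d)$ is invariant under $\T$. A letter $H_{\beta,\omega}$ is carried out, with arbitrarily small error, by Lemma~\ref{oneblock}. This changes the parameter by as little as we wish. Since the remaining letters depend continuously on the parameter, the resulting change in them is also arbitrarily small. After finitely many steps we have a finite code $d''$, confined on $K$ and arbitrarily close to $d$, and an element $Q''\in\mathcal O(d'')$ arbitrarily close to $Q'$ on $K$. No digit $1$ has been added.

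Apply Lemma~\ref{oneblock} once more, to $d''$, $Q''$ and the block $(j)$, with $n$ a large multiple of $4$. Call the resulting code $d'$. Then $Q_n^{d'}$ is arbitrarily close to $I_{(j),\omega}\circ Q'$, and the tail of $d'$ at position $n$ is $(j,0,0,\dots)$. The required inequality follows from (5) and \eqref{display}. Finally, $\mathcal O(d')$ contains a map arbitrarily close to $H_{(j),\omega}\circ Q'$ on $K$. So $d'$ is good, by Lemma~\ref{tame}.
\end{proof}

\section{Proof of the Main Theorem}

We first carry out infinitely many steering steps with one parameter.

\begin{lemma}\label{induction}
Let $j_i\in\{0,1\}$ and $h_i\in\mathcal C_M$ be given for $i\ge2$. There are a code $d$, confined on $\overline\B$, and multiples $k_2<k_3<\cdots$ of $4$, such that
\begin{equation}\label{target}
|\chi_{k_i}^d\circ Q_{k_i}^d-\iota_{j_i}\circ h_i|<1/i\qquad\text{on }\overline B_{1-1/i}
\end{equation}
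for all $i$. The digit $1$ occurs in $d$ only at position $0$ and at the positions $k_i$ with $j_i=1$.
\end{lemma}

\begin{proof}
Start with the good code $(1,0,0,\dots)$. At stage $i$, the Steering Lemma gives a good code $d^{(i)}$ and a time $k_i>k_{i-1}$ satisfying \eqref{target}, where $k_1=0$. This code also satisfies $Q_k^{d^{(i)}}(\overline\B)\subset B_L$ for $k\le k_i$.

These are finitely many open conditions on the code. They therefore hold for every code which agrees with $d^{(i)}$ in sufficiently many initial places. We take this number of places to exceed $k_i$, and never change those places again. The codes $d^{(i)}$ converge to a code with the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The family in the statement is $\{\Xi^{-1}\circ F_\omega\circ\Xi\}$, where $F_\omega$ is the family fixed in Section 5, and $b=-1/r$. Clearly the third statement of the theorem implies the second.

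Suppose that the second statement holds. The set $\mathcal L(F)$ is closed, by a diagonal argument. If it is not empty, then the orbit of $\B$ is bounded. By Lemma~\ref{necessary}, every iterate is then a limit of automorphisms on $\B$, and hence so is every limit map. Thus $\mathcal L(F)\subset\mathcal C_M$, which is the first statement.

It remains to show that the first statement implies the third. Let $\mathcal F\subset\mathcal C_M$ be closed. Choose pairs $(j_i,h_i)$ as follows. The $h_i$ with $j_i=0$ run through a countable dense subset of $\mathcal C_M$, and the $h_i$ with $j_i=1$ run through a countable dense subset of $\mathcal F$. Each function is repeated infinitely often. If $\mathcal F$ is empty, all $j_i$ are $0$.

Take $d$ from Lemma~\ref{induction}, and let $F=F_{\omega(d)}$. Put $t_k=\sum_{i=1}^k(N_i+1)$. Since $F$ commutes with $\sigma$, statements (1) and (6) of the Encoding Lemma give
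\begin{equation}\label{orbit}
F^{t_k}\circ\Xi=\sigma^{-k}\circ\chi_k^d\circ Q_k^d\qquad\text{on }\overline\B .
\end{equation}
Let $\mathcal N$ be the closed bidisc of radius $\frac25$ about $0$. By (1) and (4), the whole orbit of $\Xi(\B)$ lies in the four disjoint bidiscs $\sigma^{-k}(\mathcal N)$. So $\Xi(\B)$ lies in a component $U$ of the interior of $\mathcal K$. As each $k_i$ is divisible by $4$, \eqref{target} and \eqref{orbit} show that the limits of subsequences of $F^n\circ\Xi$ on $\B$ include
\begin{equation}\label{limits}
\iota_0\circ h\quad(h\in\mathcal C_M)\qquad\text{and}\qquad\iota_1\circ h\quad(h\in\mathcal F).
\end{equation}

{\bf The component is $\Xi(\B)$.} Otherwise $U$ contains $\Xi(z^0)$ for some $z^0\in\partial\B$. The function $h(z)=\frac M2\sqrt{1-\langle z,z^0\rangle}$ belongs to $\mathcal C_M$. By \eqref{limits} and normality on $U$, it extends holomorphically to a neighbourhood of $z^0$. This is absurd.

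{\bf The iterates are injective on $U$.} If some iterate identifies two points of $U$, then so does every limit map. But $\mathcal C_M$ separates the points of $\B$, so by \eqref{limits} the two points coincide.

{\bf The component is wandering.} Each $F^{t_k}(U)$ is a Fatou component. By \eqref{orbit} and (4), the volumes of these components tend to zero. So the orbit of $U$ contains infinitely many components, and cannot be preperiodic.

{\bf The limit functions are as prescribed.} Recall that $\iota_1(\zeta)=\Xi(\zeta,b)$. By \eqref{limits}, we have $\mathcal F\subset\mathcal L(\Xi^{-1}\circ F\circ\Xi)$. Conversely, suppose that $F^n\circ\Xi\to\iota_1\circ h$ along a subsequence, where $h:\B\to\D_M$. Along this subsequence, $F^n(\Xi(0))$ tends to a point of $\Delta_1\times\{0\}$.

By (1) and (4), a point of this orbit which lies in $\mathcal N$ either has $|x|\le\frac15$, or occurs at a time $t_k$ and has $x\in\Delta_{d_k}$. The discs $\Delta_j$ are disjoint from one another and from $\{|x|\le\frac15\}$. So all large $n$ in the subsequence are of the form $t_k$ with $d_k=1$. This means that $k=k_i$ with $j_i=1$. By \eqref{target}, $h$ is then a limit of functions $h_i\in\mathcal F$. Since $\mathcal F$ is closed, $h\in\mathcal F$.
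\end{proof}

\appendix
\section{Order of the Choices}

Each object in the table depends only on those in earlier rows. Only the last row depends on the set $\mathcal F$.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
{\bf Object} & {\bf Role} & {\bf Fixed in}\\ \hline
$\Lambda$, $\delta_*$ & Waiting rotation, tameness constant & Section 2\\ \hline
$L_0$, $\delta_0$ & Constants of the Generation Lemma & Lemma~\ref{generation}\\ \hline
$M$, $S$ & Target radius, linear coordinates & Section 4.1\\ \hline
$g_2,\dots,g_J$, blocks & Approximate the maps $\Psi_j^{\pm1}$ & Section 5.1\\ \hline
$L$, $\delta$ & Domain and accuracy of the return maps & Section 5.1\\ \hline
$\alpha$, $r$, $b$, $F_\omega$ & Base, scale, polynomial family & Lemma~\ref{encoding}\\ \hline
$N_0$, $\eps_k$, $\Xi$ & Passage times, errors, initial position & Lemma~\ref{encoding}\\ \hline
$d$, $\omega(d)$ & Itinerary and parameter & Section 6\\ \hline
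\end{tabular}
\end{center}

\end{document}
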